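# Asymptotic normality of spatial backfitting using weak convergence

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of asymptotic normality for the backfitting estimator that Lu, Lundervold, Tjøstheim and Yao use to approximate the conditional mean of an $\alpha$-mixing lattice process by an additive function. The rescaled residual of the backfitting equation converges weakly in $L^2$, and this reduces the problem to a one-dimensional kernel average. No uniform rates, exponential inequalities or general backfitting theorems are needed, and ten moments replace the moment generating function. The published theorem is not correct as printed. We derive the exact limit law of the same estimator and show by two examples that the corrections are necessary.

## 1. Introduction

Additive functions can describe how a lattice process depends on its neighbours without smoothing in many dimensions. Lu *et al.* [9] proposed estimating the best additive approximation to the conditional mean by the smooth backfitting method of Mammen *et al.* [10]. Their main result, Theorem 2 of [9], asserts joint asymptotic normality of the components when the conditional mean need not be additive. The proof checks the high-level conditions of Theorems 1–3 of [10]. This calls for uniform convergence rates, obtained by truncation, discretization and the exponential inequality of Yao [14], and for two lemmas whose proofs are referred to [10]. The last step cites the central limit theorem of Bolthausen [2].

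Later work has clarified the method. Mammen and Yu [12] view the estimator as the solution of a noisy integral equation of the second kind, and we adopt that view. Hiabu *et al.* [6] simplify the local linear theory for independent data by a projection argument. For irregularly spaced random fields, Kurisu [8] again builds on [10] and on uniform rates. Uniform expansions remain a standard tool; see Kim and Choi [7].

In this paper, we observe that a pointwise limit needs much less. The rescaled estimation error $u$ solves an equation $u=w-\widehat Su$, where $\widehat S$ is an integral operator. The noise in $w$ is bounded in $L^2$ and averages out against each fixed function. Hence $w$ converges weakly to a non-random limit, and so does $u$. The value of $\widehat Su$ at a point is an inner product with $u$, so it converges to a constant. All the randomness left at that point is in $w$, which is essentially a kernel average. Only consistency of $\widehat S$ is required, and a crude variance bound gives it. Apart from textbook analysis and probability, the only result we quote is Davydov's covariance inequality.

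Theorem 2 of [9] cannot be proved verbatim, because it is false as printed. It overlooks the effect of truncation to a compact set, a constant in the bias, and a correlation between components evaluated at the same point. Our Theorem 2 gives the correct limit for the same estimator, under the conditions of [9] and the regularity that their statement presupposes. It also covers a setting without truncation, in which the published formulas hold apart from the constant and the correlation.

Section 2 defines the estimator and Section 3 states the results. Section 4 contains the counterexamples and Section 5 some closing comments. Complete proofs are in the Appendix.

## 2. Methodology

### 2.1. Additive approximation and truncation

Let $\{Y(\mathbf s),\mathbf s\in\mathbb Z^2\}$ be strictly stationary, and let $\mathbf i_1,\dots,\mathbf i_d$ be distinct non-zero sites. Put $Y=Y(\mathbf 0)$, $X_j=Y(-\mathbf i_j)$ and $\mathbf X=(X_1,\dots,X_d)^\top$. For any function $U$ of the field, $U(\mathbf s)$ denotes its translate by $\mathbf s$, so that $X_j(\mathbf s)=Y(\mathbf s-\mathbf i_j)$. We write $f$ and $f_{jk}$ for the densities of $Y$ and $(X_j,X_k)$, and $\mu_j(x)=\mathrm E(Y|X_j=x)$.

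Let $A\subset\mathbb R^d$ be a compact set on which the density of $\mathbf X$ is positive, and let $p$ be the density of $\mathbf X$ given $\mathbf X\in A$. Condition (C5) of [9] requires its marginals to be

$$p_j(x)=\frac{f(x)I(x\in A_j)}{P(X_j\in A_j)},\qquad p_{jk}(x,y)=\frac{f_{jk}(x,y)I\{(x,y)\in A_{jk}\}}{P\{(X_j,X_k)\in A_{jk}\}},\tag{2.1}$$

for compact sets $A_j\subset\{f>0\}$ and $A_{jk}\subset A_j\times A_k$. Thus $p_{jk}/p_j=a_{jk}f_{jk}/f$, where

$$a_{jk}(x,y)=I\{(x,y)\in A_{jk}\}\,P(X_j\in A_j)/P\{(X_j,X_k)\in A_{jk}\}.$$

We work in $H=L^2(A_1)\times\dots\times L^2(A_d)$, with Lebesgue measure. Integrals in the $j$th variable run over $A_j$. For $g\in H$, define

$$(Tg)_j(x)=\sum_{k\ne j}\int g_k(y)\frac{a_{jk}(x,y)f_{jk}(x,y)}{f(x)}\,\mathrm dy,\qquad(\Pi g)_j=g_j-\frac{\int g_jf}{\int_{A_j}f},\qquad S=\Pi T.\tag{2.2}$$

We show in Appendix A.1 that $I+S$ is invertible. Let $\theta$ solve $(I+S)\theta=\Pi\mu$. Then $\theta$, and hence $T\theta$, has components with mean zero under the $p_j$, so

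$$\theta_j+(T\theta)_j=\mu_j-c_j,\qquad c_j=\int\mu_jp_j.\tag{2.3}$$

Here and below, the solution of an integral equation is given its pointwise values by the equation itself.

Let $m^o(\mathbf x)=m_0^o+\sum_jm_j^o(x_j)$, with $\int m_j^op_j=0$, be the best additive predictor of $Y$ in mean square. If $P(\mathbf X\in A)=1$, then (2.3) are its normal equations, so $\theta_j=m_j^o$ and $c_j=m_0^o$.

### 2.2. Estimators

We observe $\{Y(\mathbf s),\mathbf X(\mathbf s)\}$ on an $N_1\times N_2$ rectangle $\mathcal R$. Put $N=N_1N_2$, $\mathrm E_NU=N^{-1}\sum_{\mathbf s\in\mathcal R}U(\mathbf s)$ and $K_h(x)=h^{-1}K(x/h)$. Two cases are treated together.

*Case I* is the setting of [9]. The set $A$ is any set as above, and $L(x,u)=K_h(x-u)$. Smoothness assumptions refer to neighbourhoods of $A_j$ and $A_{jk}$.

*Case II* has no truncation. The process takes values in $[0,1]$, $A=[0,1]^d$ and $a_{jk}=1$. Smoothness assumptions refer to the closed interval, square or cube. We use the normalized kernel of [10], $L(x,u)=K_h(x-u)/\int_0^1K_h(v-u)\,\mathrm dv$.

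In both cases, let

$$\widehat f_j(x)=\mathrm E_NL(x,X_j),\qquad\widehat r_j(x)=\mathrm E_N\{YL(x,X_j)\},\qquad\widehat f_{jk}(x,y)=\mathrm E_N\{L(x,X_j)L(y,X_k)\},$$

and $\widehat m_j=\widehat r_j/\widehat f_j$. Define $\widehat a_{jk}$ like $a_{jk}$, with relative frequencies in place of probabilities. Substituting $\widehat a_{jk},\widehat f_{jk},\widehat f_j$ in (2.2) gives $\widehat T$, $\widehat\Pi$ and $\widehat S$. The estimator $\widetilde m=(\widetilde m_1,\dots,\widetilde m_d)$ solves

$$(I+\widehat S)\widetilde m=\widehat\Pi\widehat m.\tag{2.4}$$

Split $\widehat S=\widehat S_<+\widehat S_>$ into the terms with $k<j$ and those with $k>j$, and split $S$ likewise. The backfitting iteration is

$$\widetilde m^{(r)}=\widehat\Pi\widehat m-\widehat S_<\widetilde m^{(r)}-\widehat S_>\widetilde m^{(r-1)}.\tag{2.5}$$

In Case I, (2.4) is exactly equation (3.6) of [9], and (2.5) is their (3.7) with a misprinted sign corrected.

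## 3. Asymptotic properties

### 3.1. Regularity conditions

Let $\alpha(k;n,\infty)$ be the supremum of $|P(E\cap F)-P(E)P(F)|$ over events $E$ and $F$ determined by the field on two sets at distance at least $k$, the first having at most $n$ sites.

(B1) $\mathrm E|Y|^{10}<\infty$. The densities of $Y$ and of all pairs $\{Y,Y(\mathbf s)\}$, $\mathbf s\neq\mathbf 0$, have a common bound. The functions $f$ and $f_{jk}$ are twice continuously differentiable, and $\mu_j$ is continuous.

(B2) $K$ is an even Lipschitz probability density with compact support.

(B3) $N_1/N_2$ has a limit in $(0,\infty)$, and $h=c_0N^{-1/5}$ with $c_0>0$.

(B4) There is $\tau>15/2$ such that $\alpha(k;ck^2,\infty)=O(k^{-\tau})$ for each $c>0$.

(B5) Equation (2.1) holds. If $g\in H$, $\int g_jp_j=0$ for all $j$, and $\sum_jg_j(x_j)=0$ almost everywhere on $A$, then $g=0$.

Conditions (B1)–(B4) follow from (C1)–(C4) of [9] at the bandwidth of their Theorem 2. In particular, their (3.3) then forces the mixing exponent to exceed $15/2$. The second part of (B5) is identifiability. It is taken for granted in [9], where the bias components would otherwise be undefined, and it is automatic when $A$ is a product set.

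### 3.2. Convergence of backfitting

The argument that makes $\widetilde m$ well defined also gives Theorem 1 of [9] at this bandwidth.

**Theorem 1.** *Let* (B1)–(B5) *hold. There are constants $C>0$ and $\zeta\in(0,1)$ such that, with probability tending to one,* (2.4) *has exactly one solution in $H$ and*

$$\|\widetilde m^{(r)}-\widetilde m\|\le C\zeta^r(1+\|\widetilde m^{(0)}\|)\qquad\text{for all }r\ge1\text{ and }\widetilde m^{(0)}\in H.$$

### 3.3. Asymptotic normality

Fix an inner point $\mathbf x$ of $A$, and define

$$\varepsilon_j=Y-c_j-\theta_j(x_j)-\sum_{k\ne j}a_{jk}(x_j,X_k)\theta_k(X_k),\qquad\Gamma_{jk}(y)=\mathrm E\{\varepsilon_j(\mathbf i_j)\varepsilon_k(\mathbf i_k)\,|\,Y=y\}.$$

By (2.3) and stationarity, $\Gamma_{jj}(x_j)=\operatorname{var}(\varepsilon_j|X_j=x_j)$.

The theorem in [9] involves second derivatives of the regression components, first derivatives of $p$, and conditional variances at a point. Its hypotheses do not list the regularity needed to give these a meaning, so we state it explicitly.

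(B6) Each $\mu_j$ has a bounded second derivative, and $\Gamma_{jk}$ is continuous at $x_j$ whenever $x_j=x_k$. In Case II, $p$ is continuously differentiable.

Let $\kappa=\int u^2K(u)\,\mathrm du$, and let $\Delta$ denote the Laplacian. In Case I, put

$$\rho_j(x)=\frac{\kappa}{2f(x)}\Big[(\mu_jf)''(x)-\{c_j+\theta_j(x)\}f''(x)-\sum_{k\ne j}\int\theta_k(y)a_{jk}(x,y)\Delta f_{jk}(x,y)\,\mathrm dy\Big],\qquad\gamma_j=\frac{\kappa\int\theta_jf''}{2\int_{A_j}f}.\tag{3.1}$$

In Case II, put

$$\rho_j(x)=\mathrm E\{\beta(\mathbf X)|X_j=x\},\qquad\gamma_j=-\kappa\int\big(\theta_j'f'+\tfrac12\theta_j''f\big),\tag{3.2}$$

where

$$\beta(\mathbf y)=\kappa\sum_k\big\{(m_k^o)'(y_k)\,\partial_k\log p(\mathbf y)+\tfrac12(m_k^o)''(y_k)\big\}$$

is the bias function of [9, 10]. As in those papers, $\beta_1,\dots,\beta_d$ denote the centred components of the additive projection of $\beta$ in $L^2(p)$. In either case, let $b$ solve

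$$(I+S)b=\Pi\rho-\gamma.\tag{3.3}$$

**Theorem 2.** *Let* (B1)–(B6) *hold. Then, in both cases,*

$$\sqrt{Nh}\begin{pmatrix}\widetilde m_1(x_1)-\theta_1(x_1)-h^2b_1(x_1)\\ \vdots\\ \widetilde m_d(x_d)-\theta_d(x_d)-h^2b_d(x_d)\end{pmatrix}\xrightarrow{D}N(0,\boldsymbol\Sigma),\qquad\Sigma_{jk}=I(x_j=x_k)\frac{\Gamma_{jk}(x_j)}{f(x_j)}\int K^2.$$

*In Case II, moreover, $\theta_j=m_j^o$, $b_j=\beta_j-\gamma_j$ and $\Gamma_{jj}(x_j)=\operatorname{var}\{Y-m^o(\mathbf X)|X_j=x_j\}$.*

***Remark 1.*** Theorem 2 of [9] concerns Case I. It has the centring $m_j^o+h^2\beta_j$ and a diagonal covariance matrix built from $\operatorname{var}\{Y-m^o(\mathbf X)|X_j=x_j\}$. Since the limit law is unique, that statement holds precisely when these quantities agree with ours. There are three reasons why they may not.

(i) Equation (A.6) of [9] takes an expectation under $p$, although $\widehat m_j$ also uses observations with $\mathbf X\notin A$. This can affect the target, the bias and the variance. The issue does not arise in Case II.

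(ii) Lemma 2 of [9] asserts that $\int m_j^o\widehat p_j=o_p(h^2)$, where $\widehat p_j$ is their kernel estimator of $p_j$. This integral is generally of order $h^2$, which produces $\gamma_j$. Such norming constants are known; Mammen and Park [11] compute them for a related estimator.

(iii) All the covariates are translates of one process. When $x_j=x_k$, the $j$th and $k$th kernels select the same sites, and the two estimators can be correlated.

## 4. Two counterexamples

Both examples are in Case I, with $d=2$, $A=[0,1]^2$ and $f=\varphi$, the standard normal density. The processes have finite-range dependence and satisfy (B1)–(B6) and (C1)–(C5) of [9]. The clause of (C1) on conditional densities at two sites is read for non-overlapping neighbourhoods, since those densities do not exist otherwise. In both examples $p$ is a product density, so $S=0$ and $\theta=\Pi\mu$. The conditional mean is additive, so it equals $m^o$ whether one projects under $p$ or under the law of $\mathbf X$.

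***Example 1*** *Bias and covariance.* Let $\mathbf i_2=-\mathbf i_1$ and $Y(\mathbf s)=\{2\eta(\mathbf s)+\eta(\mathbf s-\mathbf i_1)\}/\sqrt5$, with independent standard normal $\eta(\mathbf s)$. Then $X_1$ and $X_2$ are independent, and $\mathrm E(Y|\mathbf X)=\omega(X_1+X_2)$ with $\omega=2/5$. Writing $\bar x$ for the mean of $p_j$, we have $\theta_j(x)=m_j^o(x)=\omega(x-\bar x)$.

By (3.1), $\rho_j(x)$ equals $-\kappa\omega x$ up to a constant, so $b_j=\beta_j-\gamma_j$. Here

$$\gamma_j=\frac{\kappa\omega}{2}\int_0^1(x-\bar x)(x^2-1)p_j(x)\,\mathrm dx>0,$$

because the integral is the covariance of two strictly increasing functions.

Next, let $g(y)=(y-\bar x)I(0\le y\le1)/\int_0^1\varphi$, so that $\mathrm Eg(Y)=0$. Then $\varepsilon_1=Y-\omega x_1-\omega g(X_2)$, and

$$\Gamma_{11}(x_1)=1-2\omega^2+\omega^2\mathrm E\{Y-g(Y)\}^2.$$

This exceeds the published value $1-2\omega^2$.

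Finally, let $x_1=x_2=x$ and $Y_t=Y(t\mathbf i_1)$. Since $Y_2$ is independent of $(Y_0,Y_{-1},Y_{-2})$, and $Y_{-2}$ of $(Y_0,Y_1)$,

$$\Gamma_{12}(x)=\mathrm E[\{Y_1-\omega x-\omega g(Y_2)\}\{Y_{-1}-\omega x-\omega g(Y_{-2})\}\,|\,Y_0=x]=-\omega^2\ne0.$$

Thus the published bias, variance and diagonal form all fail.

***Example 2*** *The target.* For $i=0,1,2$, take smooth non-zero functions $g_i$ supported in $(i,i+1)$, with $|g_i|\le1/2$ and $\int g_i\varphi=0$. Choose $g_2$ so that $\mathrm E\{Yg_2(Y)\}\neq0$. Let the rows of the lattice be independent stationary Markov chains with transition density

$$\varphi(y)\{1+g_0(x)g_1(y)+g_1(x)g_2(y)\}.$$

The two-step density is $\varphi(y)[1+\mathrm E\{g_1(Y)^2\}g_0(x)g_2(y)]$. The three-step density is $\varphi(y)$, so the dependence has finite range.

Take $\mathbf i_1=(1,0)$ and $\mathbf i_2=(2,0)$. Then $f_{12}(x,y)=\varphi(x)\varphi(y)$ on $A$, which gives (2.1). The Markov property gives $m_2^o=0$. However,

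$$\theta_2=\mu_2=\mathrm E\{g_1(Y)^2\}\,\mathrm E\{Yg_2(Y)\}\,g_0\not\equiv0.$$

By Theorem 2, $\widetilde m_2$ is not consistent for $m_2^o$.

## 5. Discussion

Non-additivity of the conditional mean requires no separate argument in the proof below, because the residual is formed directly from the population equation (2.3). The simplicity comes from asking only for pointwise limits. We do not obtain uniform expansions, which remain necessary for simultaneous confidence bands.

In practice, pointwise intervals based on the truncated estimator concern $\theta_j$. Example 2 shows that this function can indicate an effect for a neighbour that has none in the conditional mean.

## Appendix

Throughout, $N$ is large, $C$ is a generic constant, and random quantities converge in probability. In both cases $L(x,u)\le2K_h(x-u)$ and $\int_{A_j}L(x,u)\,\mathrm dx\le1$.

Davydov's inequality (Doukhan [4], Section 1.2.2) states that

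$$|\operatorname{cov}(U,V)|\le8\alpha^{1-2/q}\|U\|_q\|V\|_q,\qquad2<q\le\infty,$$

where $\alpha$ is the mixing coefficient between the $\sigma$-algebras generated by the real variables $U$ and $V$.

Fix an integer $D\ge2\max_j\|\mathbf i_j\|$. Call $U$ *local* if it is a function, possibly depending on $N$, of $\{Y(\mathbf s):\|\mathbf s\|\le D\}$. For local $U$ and finite $B\subset\mathbb Z^2$, (B4) gives

$$|\operatorname{cov}\{U,U(\mathbf s)\}|\le C\|U\|_{10}^2(1+\|\mathbf s\|)^{-4\tau/5},\qquad\operatorname{var}\Big\{\sum_{\mathbf s\in B}U(\mathbf s)\Big\}\le C|B|\,\|U\|_{10}^2.\tag{A.1}$$

Consequently,

$$\mathrm E_NU-\mathrm EU=O_p(N^{-1/2})=o_p(h^2)\qquad\text{if }\|U\|_{10}=O(1).\tag{A.2}$$

In particular, $\sup|\widehat a_{jk}-a_{jk}|=o_p(h^2)$.

### A.1. Proof of Theorem 1

The operator $S$ has a bounded kernel and is therefore compact. Let $\psi_{j,x}\in H$ be the row of that kernel for which $(Sg)_j(x)=\langle\psi_{j,x},g\rangle$. Define $\widehat\psi_{j,x}$ from $\widehat S$ in the same way.

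**Lemma 1.** *With probability tending to one, $C^{-1}\le\widehat f_j\le C$ on $A_j$. Also $\widehat f_j\to f$ in $L^2(A_j)$, and $\widehat S_<\to S_<$ and $\widehat S_>\to S_>$ in operator norm. For each inner point $x$ of $A_j$, $\widehat f_j(x)\to f(x)$ and $\|\widehat\psi_{j,x}-\psi_{j,x}\|\to0$.*

**Proof.** The summands of $\widehat f_j$, of its almost everywhere derivative, and of $\widehat f_{jk}$ are bounded by $Ch^{-2}$. By (A.1), all three have variance at most $C/(Nh^4)=O(h)$ at each point. For the Lipschitz function $F=\widehat f_j-\mathrm E\widehat f_j$ and a bounded interval $J\supset A_j$, it follows that

$$\mathrm E\sup_J|F|\le|J|^{-1}\int_J\mathrm E|F|+\int_J\mathrm E|F'|\to0.$$

The means $\mathrm E\widehat f_j$ and $\mathrm E\widehat f_{jk}$ are bounded, and $\mathrm E\widehat f_j\ge\frac12\min_{A_j}f$ on $A_j$. This proves the first claim.

The means converge to $f$ and $f_{jk}$, everywhere on $A_j$ and $A_{jk}$ in Case I, and at inner points in Case II. Together with the variance bound and dominated convergence, this gives the claims about $\widehat f_j$. It also gives $\widehat a_{jk}\widehat f_{jk}\to a_{jk}f_{jk}$, both in $L^2(A_j\times A_k)$ and, with $x$ fixed, in $L^2(A_k)$.

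By the claims about $\widehat f_j$, both convergences survive division by $\widehat f_j$. The centring term $\int(\widehat a_{jk}\widehat f_{jk})(u,\cdot)\,\mathrm du/\int\widehat f_j$ converges in $L^2(A_k)$ by the Cauchy–Schwarz inequality. Finally, the $L^2$ norm of a kernel bounds the norm of its operator. □

Backfitting is a Gauss–Seidel iteration (Buja *et al.* [3]), and we use the classical eigenvalue argument for such iterations (cf. Reich [13]). Since $S_<$ is nilpotent, $G=-(I+S_<)^{-1}S_>$ is well defined, and it is compact.

Suppose $Gg=\lambda g$ for complex $\lambda\ne0$ and $g\ne0$. Then $\lambda(g+S_<g)+S_>g=0$, so $\int g_jp_j=0$ for all $j$. Normalize $\sum_j\int|g_j|^2p_j=1$, and put

$$z=\sum_{k<j}\iint\overline{g_j(x)}\,g_k(y)\,p_{jk}(x,y)\,\mathrm dx\,\mathrm dy.$$

Multiplying the $j$th equation by $\bar g_jp_j$, integrating and summing gives $\lambda(1+z)+\bar z=0$. By (B5),

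$$|1+z|^2-|z|^2=1+z+\bar z=\int\Big|\sum_jg_j(y_j)\Big|^2p(\mathbf y)\,\mathrm d\mathbf y>0.$$

Hence $|\lambda|<1$. By compactness, $G$ has spectral radius less than one, so $I+S=(I+S_<)(I-G)$ is invertible. By Lemma 1, $I+\widehat S$ is invertible with probability tending to one, and

$$\|(I+\widehat S)^{-1}-(I+S)^{-1}\|\to0.\tag{A.3}$$

Choose $q$ with $\|G^q\|<1/2$, and let $\widehat G=-(I+\widehat S_<)^{-1}\widehat S_>$. With probability tending to one, $\|\widehat G^q\|<1/2$ and $\|\widehat G\|\le C$. Then (2.4) and (2.5) give

$$\|\widetilde m^{(r)}-\widetilde m\|=\|\widehat G^r(\widetilde m^{(0)}-\widetilde m)\|\le C2^{-r/q}(\|\widetilde m^{(0)}\|+\|\widetilde m\|).$$

Since $\mathrm E\widehat r_j$ is bounded on $A_j$ and $\operatorname{var}\widehat r_j(x)\le C/(Nh^2)$, both $\|\widehat m\|$ and $\|\widetilde m\|$ are at most $C$ with probability tending to one. □

### A.2. Proof of Theorem 2

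For random elements $w$ of $H$ and a fixed $w_0\in H$, write $w\rightharpoonup w_0$ if $\|w\|=O_p(1)$ and $\langle g,w\rangle\to\langle g,w_0\rangle$ for every bounded $g$. Bounded functions are dense, so the Cauchy–Schwarz inequality then gives

$$\langle\widehat g,w\rangle\to\langle g,w_0\rangle\qquad\text{whenever }g\in H\text{ and }\|\widehat g-g\|\to0.\tag{A.4}$$

Here $\widehat g$ may depend on the same data as $w$.

In Case I, let $\theta^h=\theta$. In Case II, (2.3) shows that $\theta_j$ has a bounded second derivative, and we use the boundary adjustment of [10],

$$\theta_j^h=\theta_j+\theta_j'\nu,\qquad\nu(x)=\int_0^1(u-x)L(x,u)\,\mathrm du\Big/\int_0^1L(x,u)\,\mathrm du=O(h).$$

In both cases $\theta^h$ is uniformly bounded. At a fixed inner point $x$, we have $\theta_j^h(x)=\theta_j(x)$ and $L(x,u)=K_h(x-u)$ for large $N$.

Define

$$e_{j,x}=Y-c_j-\theta_j^h(x)-\sum_{k\ne j}\int\theta_k^h(y)a_{jk}(x,y)L(y,X_k)\,\mathrm dy,$$

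so that $|e_{j,x}|\le|Y|+C$. The residual $R=(R_1,\dots,R_d)$ is

$$R_j(x)=\mathrm E_N\{L(x,X_j)e_{j,x}\}=\widehat r_j(x)-\{c_j+\theta_j^h(x)\}\widehat f_j(x)-\sum_{k\ne j}\int\theta_k^h(y)a_{jk}(x,y)\widehat f_{jk}(x,y)\,\mathrm dy.\tag{A.5}$$

Two lemmas describe its mean and its fluctuation.

**Lemma 2.** *The functions $h^{-2}\mathrm ER_j$ are uniformly bounded on $A_j$, and converge to $f\rho_j$ almost everywhere and at $x_j$. Also $h^{-2}\int\theta_j^h\,\mathrm E\widehat f_j\to\gamma_j\int_{A_j}f$.*

**Proof.** In Case I, Taylor's formula shows that

$$h^{-2}(\mathrm E\widehat r_j-\mu_jf),\qquad h^{-2}(\mathrm E\widehat f_j-f),\qquad h^{-2}(\mathrm E\widehat f_{jk}-f_{jk})$$

converge boundedly, on $A_j$ or $A_{jk}$, to $\kappa(\mu_jf)''/2$, $\kappa f''/2$ and $\kappa\Delta f_{jk}/2$. Substitute in (A.5) and in $\int\theta_j\mathrm E\widehat f_j$. The leading terms vanish by (2.3) and $\int\theta_jf=0$, and (3.1) remains.

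In Case II, put

$$Q_k(\mathbf y)=\int_A\{\theta_k(u_k)-\theta_k^h(y_k)\}\prod_{l=1}^dL(y_l,u_l)\,p(\mathbf u)\,\mathrm d\mathbf u.$$

By (2.3), $Y-c_j$ may be replaced by $\sum_k\theta_k(X_k)$ in $\mathrm ER_j$. Since $\int_0^1L(y,u)\,\mathrm dy=1$ and $\mathrm E\theta_j(X_j)=0$,

$$\mathrm ER_j(y_j)=\sum_k\int Q_k(\mathbf y)\prod_{l\ne j}\mathrm dy_l,\qquad\int\theta_j^h\,\mathrm E\widehat f_j=-\int_AQ_j(\mathbf y)\,\mathrm d\mathbf y.$$

On the support of the kernels, the term in braces is $\theta_k'(y_k)\{u_k-y_k-\nu(y_k)\}+O(h^2)$, and $p(\mathbf u)=p(\mathbf y)+O(h)$. The product of the leading terms integrates to zero by the choice of $\nu$. Hence $|Q_k|\le Ch^2$ on $A$. At each inner point, Taylor's formula gives

$$h^{-2}Q_k(\mathbf y)\to\kappa\big\{\theta_k'(y_k)\partial_kp(\mathbf y)+\tfrac12\theta_k''(y_k)p(\mathbf y)\big\}.$$

Dominated convergence now yields (3.2). □

**Lemma 3.** *We have $h^{-2}(R-\mathrm ER)\rightharpoonup0$. The vector with components $\sqrt{Nh}\,(R_j-\mathrm ER_j)(x_j)/f(x_j)$ converges in distribution to $N(0,\boldsymbol\Sigma)$.*

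**Proof.** Put $Z_{j,x}=h^{1/2}L(x,Y)e_{j,x}(\mathbf i_j)$. Shifting the summation index gives

$$\sqrt{Nh}\,R_j(x)=N^{-1/2}\sum_{\mathbf s\in\mathcal R-\mathbf i_j}Z_{j,x}(\mathbf s).\tag{A.6}$$

By Theorem 3(i) below, $Nh\operatorname{var}R_j(x)\le\mathrm EZ_{j,x}^2+C$ uniformly in $x\in A_j$. Also $\int\mathrm EZ_{j,x}^2\,\mathrm dx\le C\,\mathrm E(|Y|+C)^2$. Hence $\mathrm E\|R-\mathrm ER\|^2\le C/(Nh)=O(h^4)$. For bounded $g$, $\langle g,R\rangle=\mathrm E_NU$ with a local $U$ satisfying $|U|\le C(|Y|+1)$. So (A.2) gives $\langle g,R-\mathrm ER\rangle=o_p(h^2)$, which proves the first claim.

Replacing $\mathcal R-\mathbf i_j$ by $\mathcal R$ in (A.6) changes $O(N^{1/2})$ terms. By (A.1), the change has variance $O(N^{-1/2}h^{-1})\to0$. Fix $\boldsymbol\xi\in\mathbb R^d$ and let $Z=\sum_j\xi_jZ_{j,x_j}/f(x_j)$. By Theorem 3(ii) and the Cramér–Wold device, it suffices to show that $\mathrm EZ^2\to\boldsymbol\xi^\top\boldsymbol\Sigma\boldsymbol\xi$.

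Write $e_{j,x_j}-\varepsilon_j=\sum_{k\ne j}\delta_{jk}(X_k)$. In Case I, $\delta_{jk}=g-K_h*g$ with $g=a_{jk}(x_j,\cdot)\theta_k\in L^2(\mathbb R)$. In Case II, $\delta_{jk}=O(h)$ on $[0,1]$, and we set it to zero elsewhere. Either way, since $f_{jk}$ is bounded,

$$h\,\mathrm E\{K_h(x_j-X_j)^2\delta_{jk}(X_k)^2\}\le C\int_{\mathbb R}\delta_{jk}^2\to0.$$

We may therefore replace $e_{j,x_j}$ by $\varepsilon_j$ when computing $\lim\mathrm EZ^2$. The $(j,k)$ term then becomes $\xi_j\xi_k/\{f(x_j)f(x_k)\}$ times

$$h\int_{\mathbb R}K_h(x_j-y)K_h(x_k-y)\Gamma_{jk}(y)f(y)\,\mathrm dy.$$

This is eventually zero if $x_j\ne x_k$. Otherwise it tends to $\Gamma_{jk}(x_j)f(x_j)\int K^2$, by (B6). □

We now prove the theorem. Put

$$u=h^{-2}(\widetilde m-\theta^h),\qquad v=h^{-2}(\widehat m-c-\theta^h-\widehat T\theta^h),\qquad\widehat\gamma_j=h^{-2}\int\theta_j^h\widehat f_j\Big/\int\widehat f_j.$$

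Since $\widehat\Pi c=0$ and $\theta^h-\widehat\Pi\theta^h=h^2\widehat\gamma$, equations (2.4) and (3.3) read

$$(I+\widehat S)u=w\equiv\widehat\Pi v-\widehat\gamma,\qquad(I+S)b=w_0\equiv\Pi\rho-\gamma.\tag{A.7}$$

We have $\sup|\widehat a_{jk}-a_{jk}|=o_p(h^2)$ and $\int\widehat f_{jk}(x,y)\,\mathrm dy\le\widehat f_j(x)$. So (A.5) gives

$$v_j=h^{-2}R_j/\widehat f_j+o_p(1)\qquad\text{uniformly on }A_j.$$

By Lemmas 2 and 3, $h^{-2}R\rightharpoonup(f\rho_j)_j$. For bounded $g$, Lemma 1 gives $g_j/\widehat f_j\to g_j/f$ in $L^2(A_j)$, so (A.4) yields $v\rightharpoonup\rho$. By (A.4) again, $\int v_j\widehat f_j/\int\widehat f_j\to\int\rho_jp_j$. By Lemma 2 and (A.2), $\widehat\gamma\to\gamma$. Thus $w-w_0$ differs from $v-\rho$ by a vector of constants that is $o_p(1)$. In particular, $w\rightharpoonup w_0$.

Now $\|u\|=O_p(1)$ and $\langle g,u\rangle=\langle(I+\widehat S^*)^{-1}g,w\rangle$. Hence (A.3) and (A.4) give $u\rightharpoonup b$. Taking a row of the kernel as the test function, we obtain

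$$(\widehat Su)_j(x_j)=\langle\widehat\psi_{j,x_j},u\rangle\to\langle\psi_{j,x_j},b\rangle=(Sb)_j(x_j).$$

Subtract the two equations in (A.7) at $x_j$, and use Lemmas 1 and 2:

$$u_j(x_j)-b_j(x_j)=v_j(x_j)-\rho_j(x_j)+o_p(1)=\frac{(R_j-\mathrm ER_j)(x_j)}{h^2\widehat f_j(x_j)}+o_p(1).$$

Multiplying by the constant $h^2\sqrt{Nh}$ and applying Lemma 3 gives the limit law.

In Case II, the normal equations for the projection of $\beta$ are $(I+S)(\beta_j)_j=\Pi\rho$, and $S$ annihilates constants. Hence $b_j=\beta_j-\gamma_j$. Also $\theta_j=m_j^o$ and $c_j=m_0^o$, so $\varepsilon_j=Y-m^o(\mathbf X)$ when $X_j=x_j$. This gives the last assertion. □

### A.3. A central limit theorem for kernel sums

The remaining result uses only (B1), (B3), (B4) and Davydov's inequality. Its proof is by the blocking method of Bernstein [1], which is standard for spatial kernel estimators; see Hallin *et al.* [5].

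**Theorem 3.** *Let $Z$ be local, with $|Z|\le h^{-1/2}VI(Y\in J)$, where $\|V\|_{10}\le C_0$ and $J$ has Lebesgue measure at most $C_0h$.*

(i) *For every finite $B\subset\mathbb Z^2$, with $C$ depending on $Z$ only through $C_0$,*

$$\Big|\operatorname{var}\Big\{\sum_{\mathbf s\in B}Z(\mathbf s)\Big\}-|B|\,\mathrm EZ^2\Big|\le C|B|h^{1/15}.$$

(ii) *If $\mathrm EZ^2\to\sigma^2$, then $W=N^{-1/2}\sum_{\mathbf s\in\mathcal R}\{Z(\mathbf s)-\mathrm EZ\}\xrightarrow{D}N(0,\sigma^2)$.*

**Proof.** (i) By (B1), $P(Y\in J)\le Ch$ and $P\{Y\in J,Y(\mathbf s)\in J\}\le Ch^2$ for $\mathbf s\ne\mathbf 0$. Hölder's inequality gives $\mathrm E|Z|\le Ch^{2/5}$ and $\mathrm E|ZZ(\mathbf s)|\le Ch^{3/5}$. Combining this with (A.1), for $\mathbf s\neq\mathbf 0$,

$$|\operatorname{cov}\{Z,Z(\mathbf s)\}|\le C\min\big(h^{3/5},\,h^{-1}\|\mathbf s\|^{-4\tau/5}\big)\le Ch^{1/15}\|\mathbf s\|^{-4\tau/15}.$$

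The last step uses $\min(x,y)\le x^{2/3}y^{1/3}$. The bound is summable over $\mathbf s\ne\mathbf 0$ because $4\tau/15>2$. Since also $(\mathrm EZ)^2\le Ch^{4/5}$, (i) follows.

(ii) Fix a positive integer $M$ and let $\ell=\lfloor N^{1/9}\rfloor$. Place in $\mathcal R$ a regular array of $n\le N/\ell^2$ squares of side $M\ell$, separated by corridors of width $\ell$, so that the covered fraction of $\mathcal R$ tends to $\lambda=M^2/(M+1)^2$. Let $U_1,\dots,U_n$ be their contributions to $W$. By (i),

$$\sum_k\operatorname{var}U_k\to\lambda\sigma^2,\qquad\operatorname{var}\Big(W-\sum_kU_k\Big)\to(1-\lambda)\sigma^2.$$

Each $U_k$ depends on at most $(M\ell+2D)^2$ sites, at distance at least $\ell-2D$ from the sites on which the others depend. Split off one factor at a time, using Davydov's inequality with $q=\infty$ on real and imaginary parts. By (B4), and since $2+\tau>9$,

$$\Big|\mathrm E\prod_k\mathrm e^{\mathrm itU_k}-\prod_k\mathrm E\,\mathrm e^{\mathrm itU_k}\Big|=O(n\ell^{-\tau})=O(N\ell^{-2-\tau})\to0.$$

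Minkowski's inequality gives $\|U_k\|_{10}=O\{\ell^2(Nh)^{-1/2}\}=O(N^{-8/45})$. Hence $\sum_k\mathrm E|U_k|^{10}=O(N^{-7/9})\to0$. Lyapunov's theorem, applied to independent copies of the $U_k$, gives $\prod_k\mathrm E\,\mathrm e^{\mathrm itU_k}\to\mathrm e^{-\lambda\sigma^2t^2/2}$; this is trivial if $\sigma=0$. Therefore

$$\limsup_{N\to\infty}\big|\mathrm E\,\mathrm e^{\mathrm itW}-\mathrm e^{-\lambda\sigma^2t^2/2}\big|\le|t|\,\sigma\sqrt{1-\lambda}.$$

Letting $M\to\infty$ completes the proof. □

## References

[1] Bernstein, S. (1927). Sur l'extension du théorème limite du calcul des probabilités aux sommes de quantités dépendantes. *Math. Ann.* **97** 1–59.

[2] Bolthausen, E. (1982). On the central limit theorem for stationary mixing random fields. *Ann. Probab.* **10** 1047–1050.

[3] Buja, A., Hastie, T. and Tibshirani, R. (1989). Linear smoothers and additive models (with discussion). *Ann. Statist.* **17** 453–555.

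[4] Doukhan, P. (1994). *Mixing: Properties and Examples*. Lecture Notes in Statistics **85**. New York: Springer.

[5] Hallin, M., Lu, Z. and Tran, L.T. (2004). Local linear spatial regression. *Ann. Statist.* **32** 2469–2500.

[6] Hiabu, M., Mammen, E. and Meyer, J.T. (2022). Local linear smoothing in additive models as data projection. arXiv:2201.10930.

[7] Kim, D. and Choi, C. (2026). Simultaneous inference for additive regression. arXiv:2610.41442.

[8] Kurisu, D. (2020). Nonparametric regression for locally stationary random fields under stochastic sampling design. arXiv:2005.06371.

[9] Lu, Z., Lundervold, A., Tjøstheim, D. and Yao, Q. (2007). Exploring spatial nonlinearity using additive approximation. *Bernoulli* **13** 447–472. arXiv:0708.4132.

[10] Mammen, E., Linton, O. and Nielsen, J. (1999). The existence and asymptotic properties of a backfitting projection algorithm under weak conditions. *Ann. Statist.* **27** 1443–1490.

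[11] Mammen, E. and Park, B.U. (2006). A simple smooth backfitting method for additive models. *Ann. Statist.* **34** 2252–2271.

[12] Mammen, E. and Yu, K. (2009). Nonparametric estimation of noisy integral equations of the second kind. *J. Korean Statist. Soc.* **38** 99–110.

[13] Reich, E. (1949). On the convergence of the classical iterative method of solving linear simultaneous equations. *Ann. Math. Statist.* **20** 448–451.

[14] Yao, Q. (2003). Exponential inequalities for spatial processes and uniform convergence rates for density estimation. In *Development of Modern Statistics and Related Topics*. Singapore: World Scientific.
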